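\documentclass[preprint,aps,pre,amsmath,amssymb,amsfonts]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Ex{\mathbb{E}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\qed{\hfill$\Box$\par\vskip3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Local Equivalence and Convertibility of Schmidt-Correlated States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Schmidt-correlated (SC) states of any dimension and any number of
parties under local unitary transformations. We then study their convertibility
under local operations and classical communication (LOCC), which has been
conjectured to coincide with the convertibility of their coefficient matrices
under incoherent operations. Both directions of this conjecture are disproved.
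In particular, for every $\epsilon>0$ there is an exact incoherent conversion
whose SC version is missed by every LOCC protocol by trace distance at least
$1-\epsilon$. An explicit counterexample is given for qutrits, the smallest
possible case. For invertible coefficient matrices the conjecture becomes true
when LOCC is replaced by separable operations.
\end{abstract}

\maketitle

Entanglement is the resource behind many tasks in quantum information
processing, and two entangled states are compared by asking whether distant
parties can turn one into the other \cite{horodecki}. The finest comparison is
local unitary (LU) equivalence. Two $n$-partite states are LU equivalent if they
are conjugate by a product $U_1\otimes\cdots\otimes U_n$ of unitaries. More
generally one allows local operations and classical communication (LOCC), or
separable operations, the channels with Kraus operators of the form
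$A_1\otimes\cdots\otimes A_n$.

For bipartite pure states the Schmidt coefficients determine the LU class, the
best fidelity under local unitaries \cite{vjn} and LOCC convertibility
\cite{nielsen}. LU equivalence is also solved for two-qubit mixed states
\cite{makhlin} and multiqubit pure states \cite{kraus}. For general mixed states
there are criteria that involve a search over unitary matrices \cite{zhang}, and
the best fidelity under local unitaries is studied in \cite{zcb}. Much less is
known about LOCC conversion of mixed states.

A natural class of mixed states for these questions is that of the
Schmidt-correlated (SC), or maximally correlated, states \cite{rains},
$$
\rho^{(n)}=\sum_{i,j=0}^{d-1}\rho_{ij}\ket{i\cdots i}\bra{j\cdots j},
$$
where $\rho$ is a $d\times d$ density matrix and $n\geq2$ is the number of
parties. Zhao and Fei \cite{zhaofei} classified them under LU for $d=n=2$.

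The convertibility of SC states has been linked to the theory of coherence. A
matrix is incoherent if each column has at most one nonzero entry, and an
incoherent operation (IO) is a channel with incoherent Kraus operators
\cite{bcp}. Winter and Yang \cite{wy} found that the distillable coherence and
the coherence cost of $\rho$ equal the corresponding entanglement quantities of
$\rho^{(2)}$, and asked for a matching correspondence of the operations. This
became the conjecture \cite{dvs,cg,sap,hfw}
\be\label{conj}
\rho\to\sigma\ \mbox{by IO}\quad\Longleftrightarrow\quad
\rho^{(2)}\to\sigma^{(2)}\ \mbox{by LOCC},
\ee
often stated for the forward implication only. It holds for pure states
\cite{nielsen,zhu}. The forward implication holds for genuinely incoherent
\cite{dvs} and strictly incoherent operations \cite{cg}, for qubits, and in a
probabilistic form (see \cite{cg}). The distillation rates agree to second order
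\cite{hfw}. Discrepancies are known for larger classes, such as non-entangling
and maximally incoherent operations \cite{rfwg,lr}, but they do not decide
(\ref{conj}).

In the following we first extend the classification of \cite{zhaofei} to all $d$
and $n$. We then relate IO to separable operations (Theorem \ref{sep}) and
disprove both implications in (\ref{conj}). The main result is Theorem
\ref{main}, by which the forward implication fails by the largest possible
margin.

We write $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|$ for the trace,
Hilbert--Schmidt and operator norms,
$F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$, and $\omega_m=e^{2\pi{\rm i}/m}$. A
monomial unitary is a permutation matrix times a diagonal unitary. An LOCC
protocol is a finite tree of local measurements, with one Kraus operator for each
outcome and all outcomes announced. We denote by $\overline{\rm LOCC}$ the
closure of the resulting set of channels. It contains the protocols with
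infinitely many rounds \cite{clmow}.

\begin{theorem}\label{lu}
For all $d\times d$ density matrices $\rho,\sigma$ and all $n\geq2$,
$$
\max_{U=U_1\otimes\cdots\otimes U_n}F(U\rho^{(n)}U^\dag,\sigma^{(n)})
=\max_{M}F(M\rho M^\dag,\sigma),
$$
where $M$ runs over the monomial unitaries.
\end{theorem}

Proof. Let $\sum_i\ket i\ket{v_i}$ and $\sum_j\ket j\ket{w_j}$ purify $\rho$ and
$\sigma$. Replacing $\ket i$ by $\ket{i\cdots i}$ gives purifications of the SC
states. By Uhlmann's theorem, for each $U$ there is a unitary $W$ with
$$
F(U\rho^{(n)}U^\dag,\sigma^{(n)})
=\Big|\sum_{i,j}\bra{w_j}W\ket{v_i}\prod_t(U_t)_{ji}\Big|
\leq\sum_{i,j}\frac{|(U_1)_{ji}|^2+|(U_2)_{ji}|^2}{2}\,|\bra{w_j}W\ket{v_i}|.
$$
The weights on the right form a doubly stochastic matrix. By Birkhoff's theorem
the sum is at most $\sum_i|\bra{w_{\beta(i)}}W\ket{v_i}|$ for some permutation
$\beta$. For $M=\sum_ie^{{\rm i}\phi_i}\ket{\beta(i)}\bra i$ with suitable phases
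this is an overlap of purifications of $M\rho M^\dag$ and $\sigma$, so it is at
most $F(M\rho M^\dag,\sigma)$. For the reverse inequality take $U_1=M$ and let
the other $U_t$ be the permutation underlying $M$. \qed

This gives a standard form. Fix an ordering of the basis. Scan the pairs $i<j$
lexicographically, and keep a pair if $\rho_{ij}\neq0$ and it closes no cycle
with the pairs already kept. Conjugation by a diagonal unitary makes all kept
entries positive, as in the classification of frames in \cite{cw}. This unitary
is unique up to one phase on each connected component, so the resulting matrix is
unique. Among the matrices obtained from all orderings, call the lexicographically
largest the standard form, comparing first the diagonal entries and then the real
and imaginary parts of the others.

\begin{cor}
The states $\rho^{(n)}$ and $\sigma^{(n)}$ are LU equivalent if and only if
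$\sigma=M\rho M^\dag$ for a monomial unitary $M$, that is, if and only if their
standard forms are equal.
\end{cor}

For $d=n=2$ this is the result of \cite{zhaofei}. It is remarked there that the
coefficients can be made non-negative in every dimension. This fails for $d=3$,
where $\rho_{01}\rho_{12}\rho_{20}$ is invariant up to complex conjugation and
need not be real. Note also that the problem contains graph isomorphism, as one
sees by taking $\rho=(I+A/d)/d$ with $A$ an adjacency matrix.

We now turn to irreversible transformations. Define the core of a product
operator $A_1\otimes\cdots\otimes A_n$ as the matrix $K$ with entries
$K_{yi}=\prod_t(A_t)_{yi}$. It is the compression of the operator to the
correlated subspaces, spanned by the vectors $\ket{i\cdots i}$. In what follows
$\rho$ and $\sigma$ may have different dimensions.

\begin{theorem}\label{sep}
Let $n\geq2$.

(i) If $\rho\to\sigma$ by IO, then $\rho^{(n)}\to\sigma^{(n)}$ by a separable
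operation.

(ii) If $\rho$ is invertible, the converse holds.

(iii) For any $\rho$, if $\rho^{(n)}\to\sigma^{(n)}$ by a separable operation,
then some IO converts $\rho$ into a state $\sigma'\geq\sigma/2$.
\end{theorem}

Proof. (i) Let $K=\sum_ik_i\ket{f(i)}\bra i$ be a Kraus operator of the IO. With
independent uniform fourth roots of unity $\zeta_{t,i}$, $t=2,\dots,n$, put
$$
A_1=\sum_ik_i\,\zeta_{2,i}^*\cdots\zeta_{n,i}^*\ket{f(i)}\bra i,\qquad
A_t=\sum_i\zeta_{t,i}\ket{f(i)}\bra i .
$$
Their product maps $\ket{i\cdots i}$ to $k_i\ket{f(i)\cdots f(i)}$. Consider the
entry of $\Ex\bigotimes_tA_t^\dag A_t$ in row $(i_1,\dots,i_n)$ and column
$(j_1,\dots,j_n)$. It vanishes unless $\{i_1,j_t\}=\{j_1,i_t\}$ as multisets for
all $t\geq2$, that is, unless the two strings are equal or both constant. In
these cases it equals $(K^\dag K)_{i_1j_1}$. Summing over $K$ gives the identity.
Hence the product operators, weighted by the square roots of their probabilities,
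form the required channel.

(ii) Each product Kraus operator maps the support of $\rho^{(n)}$, which contains
every $\ket{i\cdots i}$, into the correlated subspace. The only product vectors
there are the multiples of the $\ket{y\cdots y}$. So the cores are incoherent,
and they form a channel taking $\rho$ to $\sigma$.

(iii) For a core $K$ let $g_i=\sum_y|K_{yi}|\leq\prod_t\|A_t\ket i\|$. The cores
$K_\ell$ of any separable operation then satisfy
\be\label{core}
\sum_\ell K_\ell^\dag K_\ell\leq I,\qquad
\sum_\ell g_{\ell,i}^2\leq1\quad\mbox{for all }i.
\ee
Let $\hat K$ be a random incoherent matrix with independent columns, whose $i$th
column is $g_i(K_{yi}/|K_{yi}|)\ket y$ with probability $|K_{yi}|/g_i$, and zero
if $g_i=0$. Then
\be\label{round}
\Ex\hat K=K,\qquad \Ex\,\hat K\rho\hat K^\dag\geq K\rho K^\dag,\qquad
\Ex\,\hat K^\dag\hat K\leq K^\dag K+{\rm diag}(g_i^2).
\ee
Thus $X\mapsto\frac12\sum_\ell\Ex\,\hat K_\ell X\hat K_\ell^\dag$ does not
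increase the trace, and its value at $\rho$ is at least $\sigma/2$. Kraus
operators of the form $\ket0\bra\psi$ complete it to an IO. \qed

We next show that LOCC cannot imitate the separable operations in (i). Let
$d=sq$. For each $p$ in a finite set, let $f_p$ map the $d$ indices onto $q$
values, each value being taken $s$ times. We call the fibres of $f_p$ the lines
of $p$, and assume that two distinct indices lie on a common line for at most one
$p$. Put
\be\label{Lp}
L_p=\sum_i\gamma_{p,i}\ket{f_p(i)}\bra i,\qquad|\gamma_{p,i}|=1 .
\ee

\begin{lemma}\label{key}
Consider a bipartite LOCC protocol on $\mathbb C^d\otimes\mathbb C^d$. Suppose
some leaves $\ell$ carry a label $p(\ell)$ and have Kraus operators
$A_\ell\otimes B_\ell$ with $q\times d$ factors and cores $K_\ell$. Then, with an
absolute constant $C$,
\be\label{keyeq}
\frac1{d^2}\sum_\ell|\Tr L_{p(\ell)}^\dag K_\ell|^2\leq Cs^{-1/35}.
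\ee
\end{lemma}

The idea of slowing a protocol down and stopping it halfway is due to Bennett
{\it et al.} \cite{bennett}, see also \cite{kkb}. Here it is stopped separately
for each label. Step 2 is a matrix form of the classical energy inequality for
bounded supermartingales, used in the spirit of Gundy's decomposition
\cite{gundy}.

Proof. Set
$$
\eta=s^{-1/70},\quad h=\frac8{\eta^4},\quad
\delta=\Big(\frac\eta{16h}\Big)^2,\quad
\theta=\frac{2h}{s\eta^2\delta^2},\quad\lambda=s\sqrt\theta .
$$
As seen in Step 1, the left side of (\ref{keyeq}) is at most one. So we may
assume that $s$ is large and $\theta<1$.

{\em Step} 1. Give a node with accumulated Kraus operator $A\otimes B$ the
probability $\|A\|_2^2\|B\|_2^2/d^2$, and then rescale so that
$\|A\|_2^2=\|B\|_2^2=d$. Let $P_t=(A^\dag A)^T$ and $Q_t=B^\dag B$ after $t$
steps. These are martingales starting at $I$. Only one of them changes in each
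step, so $P_t\otimes Q_t$ is a martingale too. The left side of (\ref{keyeq}) is
$\Ex z^2$, where $z=|\Tr L_p^\dag K|/d\leq1$ at a rescaled leaf with label $p$,
and $z=0$ at unlabelled leaves. Changing the phase of $A$, we assume
$\Tr L_p^\dag K\geq0$.

Let $E_p$ be the event that the leaf has label $p$, $z\geq\eta$ and
$\sum_iP_{ii}Q_{ii}\leq d/\eta^2$. As $\Ex\sum_iP_{ii}Q_{ii}=d$, Markov's
inequality gives
\be\label{red}
\Ex z^2\leq2\eta^2+\sum_p\Pr(E_p).
\ee
Write $\Ex_t$ for the expectation given the first $t$ steps, and
$w_p(t)=\Ex_t1_{E_p}$. We may assume that every $w_p$ changes by at most $\theta$
per step. Indeed, split each step into binary choices. Replace each choice by a
nearest-neighbour martingale on a fine finite subdivision of the segment joining
its two outcomes, stopped at the ends. The process still ends almost surely, and
the law of the leaf and the martingale properties above are unchanged.

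{\em Step} 2. Put
$$
R_t=\tfrac12\left[P_t(P_t+\lambda)^{-1}+Q_t(Q_t+\lambda)^{-1}\right],
\qquad0\leq R_t\leq I .
$$
Since $x/(x+\lambda)$ is operator concave, $\Delta_u=R_u-\Ex_uR_{u+1}\geq0$.
Hence $N_t=R_t+\sum_{u<t}\Delta_u$ is a martingale with $N_t\geq R_t$. We claim
that
\be\label{energy}
\Ex\Tr N_t\leq d/\lambda,\qquad\Ex\|N_t\|_2^2\leq2d/\lambda .
\ee
The first bound holds because $N_0=I/(1+\lambda)$. For the second, fix $t$ and
put $\Delta'_u=\Delta_u$ for $u<t$, $\Delta'_t=R_t$. Then
$\Ex_u\sum_{v=u}^t\Delta'_v=R_u\leq I$, and
$$
\Ex\Tr N_t^2\leq2\sum_{u\leq t}\Ex\Tr\Big(\Delta'_u\sum_{v=u}^t\Delta'_v\Big)
\leq2\sum_{u\leq t}\Ex\Tr\Delta'_u=2\,\Ex\Tr N_t .
$$
Let $N_t^p$ be obtained from $N_t$ by keeping only the entries $(i,j)$ with
$i\neq j$ and $f_p(i)=f_p(j)$. By the assumption on the lines,
\be\label{orth}
\sum_p\|N_t^p\|_2^2\leq\|N_t\|_2^2 .
\ee

{\em Step} 3. We show that
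\be\label{claim}
w_p(t)\geq\theta\ \mbox{ and }\ \Tr N_t\leq\frac d{\lambda\eta^2}
\quad\Longrightarrow\quad\|N_t^p\|_2^2\geq\frac{\delta^2q}4 .
\ee
We drop the subscripts $p$ and $t$ where possible. Let $a_y^T$ and $b_y^T$ be the
rows of $A$ and $B$ at the leaf, and put $\xi_y=w^{-1}\Ex_t[1_{E_p}a_yb_y^T]$.
Then
$$
\sum_y\|\xi_y\|_1\leq d,\qquad\sum_i\gamma_i^*(\xi_{f(i)})_{ii}\geq\eta d .
$$
At the leaf, $a_ya_y^\dag$ and $b_y^*b_y^T$ are bounded by the final values of
$P$ and $Q$. The Cauchy--Schwarz inequality and the martingale property of
$P\otimes Q$ therefore give, for every matrix $Y$,
\be\label{dom}
|\Tr Y^\dag\xi_y|^2\leq w^{-1}\Tr(Y^\dag PYQ).
\ee

Call an index $i$ bad if $P_{ii}+Q_{ii}>2h$ or $\|\xi_{f(i)}\|_1>hs$, and good
otherwise. At most $2d/h$ indices are bad. By the last condition in $E_p$, their
contribution to $\sum_i|(\xi_{f(i)})_{ii}|$ is at most
$\sqrt{2d/h}\,\sqrt d/\eta=\eta d/2$. Let $\Gamma_y=\sum\gamma_i\ket i\bra i$,
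summed over the good indices of the line $y$. Then
\be\label{good}
\sum_y|\Tr\Gamma_y^\dag\xi_y|\geq\eta d/2 .
\ee
Let $X_y$ be the compression of $R$ to the same indices, and $x_y=\|X_y\|_2$.

Let $\Pi$ and $\Pi'$ be the spectral projectors of $P$ and $Q$ for the
eigenvalues above $\lambda$. Then $\Pi,\Pi'\leq4R$, and both $(I-\Pi)P$ and
$(I-\Pi')Q$ are at most $4\lambda R$. For $Y=(I-\Pi)\Gamma_y(I-\Pi')$ we obtain
\begin{eqnarray*}
&&\Tr(Y^\dag PYQ)\leq16\lambda^2\Tr(\Gamma_y^\dag R\,\Gamma_yR)
\leq16\lambda^2x_y^2,\\
&&\|\Gamma_y-Y\|\leq\|\Pi\Gamma_y\|+\|\Gamma_y\Pi'\|\leq4\sqrt{x_y}.
\end{eqnarray*}
Now $\lambda/\sqrt w\leq s$, and $\|\xi_y\|_1\leq hs$ whenever $\Gamma_y\neq0$.
So (\ref{dom}) yields $|\Tr\Gamma_y^\dag\xi_y|\leq4sx_y+4hs\sqrt{x_y}$. With
$x^2=q^{-1}\sum_yx_y^2$, Eq. (\ref{good}) gives $\eta/2\leq4x+4h\sqrt x$, which
forces $x\geq\delta$.

Thus $X=\sum_yX_y\geq0$ has $\|X\|_2^2\geq\delta^2q$. Its diagonal entries are at
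most $h/\lambda$, because $R\leq(P+Q)/(2\lambda)$. Therefore
$$
\|X\|_2^2=\Tr XR\leq\Tr XN\leq\|X\|_2\|N^p\|_2+\frac h\lambda\Tr N .
$$
The last term is at most $hd/(\lambda\eta)^2=\delta^2q/2\leq\|X\|_2^2/2$. Hence
$\|N^p\|_2\geq\|X\|_2/2$, which proves (\ref{claim}).

{\em Step} 4. Since $N_0^p=0$, (\ref{claim}) shows that $w_p(0)<\theta$. On $E_p$
there is a first time at which $w_p\geq\theta$, and at any such first time
$w_p\leq2\theta$. Let $\Omega$ be the event that $\Tr N_t$ ever exceeds
$d/(\lambda\eta^2)$. By (\ref{energy}) and Doob's maximal inequality,
$\Pr(\Omega)\leq\eta^2$. Conditioning on the process up to that first time, and
using (\ref{claim}) and Doob's inequality again,
$$
\Pr(E_p\setminus\Omega)
\leq2\theta\Pr\Big(\sup_t\|N_t^p\|_2^2\geq\frac{\delta^2q}4\Big)
\leq\frac{8\theta}{\delta^2q}\lim_{t\to\infty}\Ex\|N_t^p\|_2^2 .
$$
The events $E_p$ are disjoint, so Eqs. (\ref{red})--(\ref{orth}) give
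$$
\Ex z^2\leq3\eta^2+\frac{16\sqrt\theta}{\delta^2}
=O(\eta^2+\eta^{-33}s^{-1/2})=O(s^{-1/35}).
$$
\qed

The lemma concerns the implementation of a channel, while (\ref{conj}) only asks
for the conversion of one known state. We close this gap with a random state.

\begin{theorem}\label{main}
For every $\epsilon>0$ there are density matrices $\rho$ and $\sigma$, with
$\rho$ invertible, such that $\rho\to\sigma$ by IO, while
$$
\tfrac12\|\Lambda(\rho^{(n)})-\sigma^{(n)}\|_1\geq1-\epsilon
$$
for all $n\geq2$ and all $\Lambda\in\overline{\rm LOCC}$.
\end{theorem}

Proof. Merging the parties $2,\dots,n$ reduces the claim to $n=2$, and by
continuity it suffices to treat finite protocols. Invertibility is obtained at
the end by mixing $\rho$ with a small multiple of $I$ and keeping the same IO. We
fix $s$ and let $q\to\infty$ through the primes. Implied constants may depend on
$s$.

{\em Step} 1. We define the operation. Take as indices the pairs $i=(a,x)$ with
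$0\leq a<s$ and $x\in\mathbb Z_q$. For $p\in\mathbb Z_q$ define $L_p$ by
(\ref{Lp}) with
$$
f_p(a,x)=x-pa,\qquad\gamma_{p,(a,x)}=\omega_q^{ap^2}.
$$
Two distinct indices lie on at most one common line, and $L_pL_p^\dag=sI$. View
$\sum_pL_p^\dag L_p$ as an $s\times s$ array of $q\times q$ blocks. The diagonal
blocks are $qI$. For $a\neq a'$ the block has entries
$\omega_q^{(x'-x)^2/(a'-a)}$, with the division in $\mathbb Z_q$. Up to diagonal
unitaries this is an unnormalized Fourier matrix, of norm $\sqrt q$. Hence
\be\label{frame}
\Big\|\sum_pL_p^\dag L_p-qI\Big\|\leq s\sqrt q .
\ee
The operators $(q+s\sqrt q)^{-1/2}\ket p\otimes L_p$ can thus be completed to an
IO by operators $\ket{\perp}\bra\psi$, where $\ket\perp$ is one further basis
vector.

{\em Step} 2. We define the states. Let $r=\lceil\sqrt q\,\rceil$, and let $V$ be
a $d\times r$ matrix of independent standard complex Gaussians. Each
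$W_p=L_pV/\sqrt s$ is a $q\times r$ matrix of the same kind. With probability
tending to one, the following hold for all $p$:

(a) $\|V\|_2^2\geq dr/2$, $W_p^\dag W_p\geq(q/2)I$, and all entries of
$W_pW_p^\dag-rI$ have modulus at most $rq^{-1/5}$;

(b) for every incoherent $q\times d$ matrix $K$,
$$
\big\|W_p^\dag KV-s^{-1/2}\Tr(L_p^\dag K)\,I_r\big\|_2\leq q^{21/20}\|K\| .
$$

Indeed, (a) consists of $O(q^3)$ events. Each fails with probability
$O(e^{-cq^{1/10}})$, by Bernstein's inequality and the standard bound on the
least singular value of a tall Gaussian matrix \cite{vershynin}. For (b) we use
the Hanson--Wright inequality \cite{rv}: for a standard complex Gaussian vector
$v$ and any matrix $Z$,
$$
\Pr\big(|v^\dag Zv-\Tr Z|>u\big)
\leq4\exp\big(-c\min\{u^2/\|Z\|_2^2,\ u/\|Z\|\}\big)
$$
with an absolute $c>0$. Fix $K$ with $\|K\|\leq1$ and an $r\times r$ matrix $X$
with $\|X\|_2\leq1$. Then $\Tr(XW_p^\dag KV)$ is a quadratic form in $V$ with
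$Z=s^{-1/2}L_p^\dag K\otimes X^T$, so $\|Z\|\leq1$ and $\|Z\|_2^2\leq q$. It
deviates from its mean by more than $q^{21/20}/2$ with probability at most
$4\exp(-cq^{21/20}/4)$. The incoherent matrices form a union of $q^d$ linear
spaces of dimension $d$. On each of them the deviation is bilinear in $(K,X)$, so
its supremum is at most twice its maximum over $\frac14$-nets of the two unit
balls. These nets need at most $9^{2d}$ and $9^{2r^2}$ points. A union bound over
$q^{d+1}9^{2d+2r^2}=e^{O(q\log q)}$ events proves (b).

Fix such a $V$. Let $\rho=VV^\dag/\|V\|_2^2$, and let $\sigma$ be its image under
the IO of Step 1. Let $\Pi_p$ project onto the range of $W_p$, and put
$T=\sum_p\ket p\bra p\otimes\Pi_p$. By (\ref{frame}),
\be\label{yes}
\Tr T\sigma\geq\frac{q-s\sqrt q}{q+s\sqrt q}=1-O(q^{-1/2}).
\ee

{\em Step} 3. We show that every incoherent $q\times d$ matrix $K$ satisfies
\be\label{test}
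\Tr\Pi_pK\rho K^\dag\leq\frac8{d^2}|\Tr L_p^\dag K|^2
+O(q^{-1/30})\Big(\frac{\|K\|_2^2}d+\Tr K\rho K^\dag\Big).
\ee
Write $K=K_1+K_2$, where $K_1$ consists of the rows of squared norm above
$q^{-2/3}\|K\|_2^2$. There are at most $q^{2/3}$ such rows. By (a) we have
$\Pi_p\leq(2/q)W_pW_p^\dag$, so the compression of $\Pi_p$ to these rows has norm
at most $(2/q)(r+q^{2/3}rq^{-1/5})=O(q^{-1/30})$. Hence
$$
\|\Pi_pK_1V\|_2^2\leq O(q^{-1/30})\|KV\|_2^2 .
$$
The rows of $K_2$ are orthogonal, so $\|K_2\|\leq q^{-1/3}\|K\|_2$. By (a) and
(b),
$$
\frac{\|\Pi_pK_2V\|_2}{\|V\|_2}\leq\frac{2\|W_p^\dag K_2V\|_2}{\sqrt{qdr}}
\leq\frac2d|\Tr L_p^\dag K_2|+2q^{-1/30}\frac{\|K\|_2}{\sqrt d}.
$$
Finally $|\Tr L_p^\dag K_1|\leq(sq^{2/3})^{1/2}\|K\|_2=q^{-1/6}\sqrt d\,\|K\|_2$.
The triangle inequality now gives (\ref{test}).

{\em Step} 4. Let $\Lambda$ be an LOCC protocol, and let $T^{(2)}$ be the copy of
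the projector $T$ on the correlated subspace. Append to $\Lambda$ a measurement
of $p$ (or $\perp$) by each party. This does not change the expectation of
$T^{(2)}$. Give a leaf the label $p$ if both parties find $p$. Then
$$
\Tr T^{(2)}\Lambda(\rho^{(2)})=\sum_\ell\Tr\Pi_{p(\ell)}K_\ell\rho K_\ell^\dag ,
$$
summed over the labelled leaves. By (\ref{round}) we may bound each term by
applying (\ref{test}) to $\hat K_\ell$ and averaging. We have
$\|\hat K\|_2^2=\sum_ig_i^2$ and, by independence of the columns,
$\Ex|\Tr L_p^\dag\hat K|^2\leq|\Tr L_p^\dag K|^2+\sum_ig_i^2$. With (\ref{core}),
(\ref{round}) and Lemma \ref{key} we get
\be\label{no}
\Tr T^{(2)}\Lambda(\rho^{(2)})\leq8Cs^{-1/35}+\frac8d+O(q^{-1/30}).
\ee
The trace distance is at least the difference of the left sides of (\ref{yes})
and (\ref{no}). Taking first $s$ and then $q$ large proves the theorem. \qed

Together with Theorem \ref{sep}, this gives conversions of SC states that are
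exact under separable operations, while every LOCC output is almost perfectly
distinguishable from the target.

These states have large dimension. For a qubit $\rho$ there is no counterexample
(cf. \cite{cg}). In that case each incoherent Kraus operator either has diagonal
$K^\dag K$ or has a single nonzero row. Those with non-diagonal $K^\dag K$ have
diagonal $\sum K^\dag K$ and a diagonal output, so a basis measurement and a
preparation can replace them. The operation is then strictly incoherent. We now
show that the conjecture fails for qutrits.

Let $H$ be the $3\times3$ matrix with zero diagonal and
$H_{k,k+1}=-H_{k+1,k}={\rm i}$, with indices modulo 3. Put $\mu=\sqrt{2/3}$ and
\be\label{qutrit}
\rho=\frac{(I-H)^2}9,\qquad
\sigma=\frac1{17}\left(\begin{array}{ccc}8&8\mu&0\\8\mu&8&0\\0&0&1\end{array}\right).
\ee

\begin{theorem}\label{three}
For the states (\ref{qutrit}), $\rho\to\sigma$ by IO, but no channel in
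$\overline{\rm LOCC}$ converts $\rho^{(2)}$ into $\sigma^{(2)}$.
\end{theorem}

Proof. Let $J$ be the all-ones matrix. Then $HJ=0$, $H^2=3I-J$ and
$(I+H/2)\rho=I/9$. The incoherent $2\times3$ matrices
$S_k=\ket0\bra k-\sqrt{3/8}\,\ket1\bra kH$ satisfy
$$
S_k\rho S_k^\dag=\frac13\left(\begin{array}{cc}1&\mu\\\mu&1\end{array}\right),
\qquad\sum_kS_k^\dag S_k=I+\frac38H^2\leq\frac{17}8I .
$$
So the $\sqrt{8/17}\,S_k$, completed by operators $\ket2\bra\psi$, convert $\rho$
into $\sigma$.

{\em Step} 1. We identify the possible cores. If $\langle k|x\rangle=0$, then
$\bra k\rho\ket x=-\frac12\bra kH\rho\ket x$. The Cauchy--Schwarz inequality
gives $|\bra k\rho\ket x|^2\leq\mu^2\rho_{kk}\bra x\rho\ket x$, with equality
only for $\ket x\propto H\ket k$. In an incoherent $2\times3$ matrix $S$, one row
is a multiple of some $\bra k$ and, unless that row is zero, the other vanishes
at $k$. Hence $\chi=S\rho S^\dag$ obeys
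\be\label{wit}
2\,{\rm Re}\,\chi_{01}\leq\mu(\chi_{00}+\chi_{11}),
\ee
with equality only if $S=cS_k$ for some $c$ and $k$, up to an exchange of the
rows.

Suppose that the outputs of a sequence of protocols tend to $\sigma^{(2)}$. As in
Lemma \ref{key}, each protocol gives a probability measure on the compact set of
pairs $(A,B)$ of $3\times3$ matrices with $\|A\|_2^2=\|B\|_2^2=3$. A weak limit
point $\nu$ of these measures converts $\rho^{(2)}$ into $\sigma^{(2)}$ exactly.
As in Theorem \ref{sep}(ii), for $\nu$-almost every pair each vector
$x_i=A\ket i\otimes B\ket i$ is a multiple of some $\ket{yy}$. Since $\sigma$
gives equality in (\ref{wit}), the first two rows of the core form $cS_k$ up to
exchange, and
\be\label{need}
\int|c|^2d\nu=24/17 .
\ee
If $c\neq0$, all $x_i$ are nonzero and the third row of the core vanishes.

{\em Step} 2. We construct a function that is concave in $P=A^\dag A$ and in
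$Q=B^\dag B$ separately, as in the theory of bi-martingales \cite{ah}. Let
$G_{ij}=P_{ij}Q_{ij}$ be the Gram matrix of the $x_i$, and let
$\delta_k(P)=\min_z\|A(\ket k-z\ket{k+1})\|^2$, which is concave in $P$. With
$\kappa=0.335$ put
$$
D=\sum_k\delta_k(P)\delta_k(Q),\qquad
D'=\frac{\Tr G-\kappa\Tr JG}{7/4-\kappa},\qquad
u=1-\frac{\Tr JG}{3\Tr G}.
$$
Define $\Phi=D$ for $u\leq0.01$ and $\Phi=\min\{D,D'\}$ for $u>0.01$. For $G=0$
put $\Phi=D=D'=0$. Since $D'>0$ for $u\geq0.01$, we have $\Phi\geq0$.

Suppose $u=0.01$, and scale so that $\Tr G=3$. The mean $\bar x$ of the $x_i$ has
$\|\bar x\|^2=1-u$ and $\sum_i\|x_i-\bar x\|^2=3u$. Hence $\|x_i\|^2\geq2/3$ and
$\sum_k\|x_k-x_{k+1}\|^2=9u$. The number $\delta_k(P)\delta_k(Q)\|x_{k+1}\|^2$ is
the squared product of the two Schmidt coefficients of $x_k-x_{k+1}$, so it is at
most $\|x_k-x_{k+1}\|^4/4$. Therefore
$$
D\leq\tfrac38(9u)^2<0.004,\qquad D'>0.01 .
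$$
Thus $\Phi=D$ in a neighbourhood of the surface $u=0.01$. It follows that $\Phi$
is locally concave, and hence concave, on every segment on which only $P$ or only
$Q$ varies. (If $G=0$ at one end, $u$ is constant on the rest of the segment.)

{\em Step} 3. By this concavity, the mean of $\Phi$ over the leaves of any
protocol is at most $\Phi(I,I)\leq D'(I,I)=399/283$. The function $\Phi$ is
non-negative, and continuous on the open set $O$ where all $x_i\neq0$. So
$\int_O\Phi\,d\nu\leq399/283$ as well. A pair with $c\neq0$ lies in $O$ and has
$G=|c|^2S_k^\dag S_k$, so $D'=|c|^2$. It also has
$D\geq\delta_k(P)\delta_k(Q)=|c|^2$, because the columns $k$ and $k+1$ are
orthogonal in both $A$ and $B$. Hence $\int|c|^2d\nu\leq399/283<24/17$, which
contradicts (\ref{need}). \qed

It remains to consider the backward implication in (\ref{conj}). By Theorem
\ref{sep} it is true for invertible $\rho$, and it never fails by more than
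$1/2$ in trace distance. Nevertheless it is false in rank two. Let $\tau_d$ be
the $d\times d$ density matrix with entries $(1+\omega_d^{j-k})/(2d)$.

\begin{theorem}\label{back}
Let $d=6$ or $d\geq8$. Then LOCC converts $\tau_d^{(2)}$ into $\tau_{d-1}^{(2)}$
with probability $1-1/d$, while incoherent Kraus operators cannot convert
$\tau_d$ into $\tau_{d-1}$ with any positive probability. In particular the
backward implication in (\ref{conj}) fails for $\rho=\tau_d$ and
$\sigma=(1-1/d)\,\tau_{d-1}\oplus(1/d)$.
\end{theorem}

Proof. Put $m=d-1$. After local Fourier transforms, $\tau_d^{(2)}$ is the equal
mixture of the states proportional to $\sum_y\ket{y,y}$ and $\sum_y\ket{y-1,y}$,
$y\in\mathbb Z_d$. The second party tests whether $y=0$, and with probability
$1-1/d$ finds $y\in\{1,\dots,m\}$. The first party then measures with the Kraus
operators $(\sum_{x=1}^m\ket x\bra x\pm\ket m\bra0)/\sqrt2$. The two vectors
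become
$$
\sum_{y=1}^m\ket{y,y},\qquad\sum_{y=2}^m\ket{y-1,y}\pm\ket{m,1}.
$$
The local unitary $\ket{x,y}\mapsto e^{{\rm i}\pi(x-y)/m}\ket{x,y}$ removes the
minus sign, up to an overall phase of the second vector. Inverse Fourier
transforms give $\tau_m^{(2)}$.

If the incoherent conversion were possible, some incoherent $m\times d$ matrix
$K$ with $K\tau_d\neq0$ would map the range of $\tau_d$ into that of $\tau_m$. It
would send $(\alpha+\beta\omega_d^j)_j$ to $(\alpha'+\beta'\omega_m^y)_y$, where
$(\alpha,\beta)\mapsto(\alpha',\beta')$ is a nonzero linear map. A nonzero vector
of the latter form has at most one zero entry, so $K$ has at least $d-2$ nonzero
rows. It has at most $d$ nonzero entries, so at least $d-4\geq2$ rows have exactly
one. For such a row,
\be\label{mob}
\alpha'+\beta'\omega_m^y=K_{yj}(\alpha+\beta\omega_d^j),
\ee
with different $j$ for different $y$. Two of these equations show that the linear
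map is invertible. Then no row of $K$ vanishes, and at least $m-1$ rows have
exactly one nonzero entry. By (\ref{mob}), a M\"obius transformation takes four
consecutive $m$th roots of unity to $d$th roots of unity. Their cross ratio
$2+2\cos(2\pi/m)$ then lies in
$\mathbb Q(\omega_m)\cap\mathbb Q(\omega_d)=\mathbb Q$. This is impossible for
$m=5$ and for $m\geq7$. \qed

We have classified SC states under local unitary transformations for all
dimensions and all numbers of parties. For invertible $\rho$, their
convertibility under separable operations is exactly that of the coefficient
matrices under incoherent operations. For LOCC the conjectured correspondence is
false in both directions. The forward implication fails already for qutrits, and
by a trace distance arbitrarily close to one in large dimension. These results
concern single copies, and we do not know whether the asymptotic conversion rates
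between mixed states also differ in the two theories.

\end{document}
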